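# Finite Clusters of a Disordered Ising Ferromagnet and the Bound $\nu\ge 2/d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-cluster exponents in the ordered phase of an Ising ferromagnet on $\mathbb Z^d$ with quenched disorder. The couplings are independent nearest-neighbour variables of arbitrary bounded strength, plus a non-random tail $|x-y|^{-d-\alpha}$ with $0<\alpha<\min(3,d/3)$. We prove that the mean size of the finite random clusters diverges with exponent $\tilde\gamma'=1/2$, and their length scale with exponent $\tilde\nu'=1/(2\min(\alpha,2))$. For $\alpha>2$ these are the Bethe lattice values. For $d\le7$ and $d/4<\alpha<d/3$ we have $\tilde\nu'<2/d$; in seven dimensions this includes a second-moment length with $\tilde\nu'=1/4$. This establishes, for these models, the failure of the Harris bound that Chayes, Coniglio, Machta and Shtengel proposed in 1998.

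## A. Introduction

Ising correlations are connection probabilities in the $q=2$ random cluster model [2]. At high temperature the mean cluster size is therefore the susceptibility, and geometric and thermal exponents agree. In the ordered phase the finite clusters have exponents of their own: $\tilde\gamma'$ for their mean size and $\tilde\nu'$ for their linear scale.

Chayes, Coniglio, Machta and Shtengel [1] found $\tilde\gamma'=1/2$ and $\tilde\nu'=1/4$ on the Bethe lattice, half the thermal values. They showed that random couplings on the tree leave $\tilde\gamma'$ unchanged, and speculated that this stability carries over to $\mathbb Z^d$. Below eight dimensions, a disordered system would then have a correlation length that disobeys the Harris bound $\nu\ge2/d$ [3]. That bound is a theorem for lengths defined by finite-size scaling [4]. Whether intrinsic lengths must obey it was also questioned in [5].

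Later work has dealt with pure systems. The complete graph was analysed in [6], and the upper critical dimension six was examined numerically in [7]. Van Engelenburg, Garban, Panis and Severo [8] proved that six is the upper critical dimension by computing exponents at the critical point; they leave $\tilde\nu'$ aside. Panis [9] treats the spin correlation length for $\beta\le\beta_c$ in a field. We know of no earlier determination of the finite-cluster exponents on a disordered finite-dimensional lattice.

We use the weight $\exp\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y$ with
$$J_{xy}=\beta\,\big(K_{xy}+|x-y|^{-d-\alpha}\big).\tag{1}$$
The $K_{xy}$ are i.i.d., bounded and non-negative on nearest-neighbour pairs, and vanish otherwise. Let $\mathbb P$ be the disorder average of the wired random cluster measure, $\mathcal C_x$ the cluster of $x$, and $\mathcal I$ the set of sites in infinite clusters. Put $P_\infty=\mathbb P(0\in\mathcal I)$ and $\beta_c=\inf\{\beta:P_\infty>0\}$. Define
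$$\tau^f(x)=\mathbb P(x\in\mathcal C_0,\ 0\notin\mathcal I),\qquad X=\sum_x\tau^f(x),\qquad \xi_p^{\,p}=\frac1X\sum_x|x|^p\tau^f(x).$$

**Theorem.** *Let $0<\alpha<\min(3,d/3)$ and $0<p<\alpha$. As $\epsilon=\beta-\beta_c\downarrow0$,*
$$P_\infty=\epsilon^{1/2+o(1)},\qquad X=\epsilon^{-1/2+o(1)},\qquad \xi_p=\epsilon^{-1/(2\min(\alpha,2))+o(1)}.\tag{2}$$
*The same holds at fixed $\beta$ if $K$ takes two values and $\epsilon=\rho-\rho_c$, where $\rho$ is the concentration of strong bonds and its threshold $\rho_c$ lies in $(0,1)$.*

When $\alpha>2$ one may take $p=2$, which is the definition used in [1].

The proof switches on the tail one scale at a time. This scheme, and the role of the condition $d>3\alpha$, come from Hutchcroft's work on critical long-range percolation [10]. We make it work with quenched disorder, and show that the infinite cluster has density about $\epsilon^{1/2}$ already in cubes much smaller than the scale at which order sets in. This density is what cuts off the finite clusters. Other borrowed ideas are credited where they appear.

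## B. The Disordered Lattice

Write $E$ for the disorder average, $\phi$ for a quenched random cluster measure, and $\mathbb E=E\phi$. Let $G(x,y)$ be the zero-field two-point function with free boundary conditions, and $G_S$ that of the system restricted to $S$. Put
$$\bar G(x)=EG(0,x),\qquad\chi(x)=\sum_yG(x,y),\qquad\chi=E\chi(0).$$
Also $\sigma(A)=\sum_{x\in A}\sigma_x$ and $\Lambda_\ell=[-\ell,\ell]^d$. Sums of couplings are realised as parallel bonds. "Mass transport" means moving the root of a sum by translation invariance.

Inequalities are derived in finite boxes and passed to the limit. A wired boundary or a positive field is represented by bonds to a ghost site, whose cluster plays the role of $\mathcal I$. Given $\mathcal S=\mathcal I^c$, the bonds in $\mathcal S$ follow the free measure on $\mathcal S$. Hence $\tau^f(x)=\mathbb E\,G_{\mathcal S}(0,x)$.

We use the Griffiths, GHS and FKG inequalities and the usual monotonicity properties [2]. By Harris' inequality, FKG also holds for $\mathbb P$. We also use the following known facts.

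* *Sprinkling.* The measure with couplings $I+I'$ dominates the union of the measure with couplings $I$ and independent bonds of probability $\tanh I'$.
* *The Lebowitz and tree bounds* [11]:
$$0\le G(x,u)G(v,y)+G(x,v)G(u,y)-\frac{\partial G(x,y)}{\partial J_{uv}}\le2\sum_zG(x,z)G(y,z)G(u,z)G(v,z).\tag{3}$$
* *The Ding–Song–Sun inequality* [15]: $\langle\sigma_x;\sigma_y\rangle\le G(x,y)$ in any field, of any signs.
* *The Lee–Yang theorem* [18]: in a uniform field, $Z(h)=Z(0)\prod_j(1+h^2/y_j^2)$ with real $y_j$.
* *Two consequences of the switching lemma* [11], for non-negative fields. First, $\langle\sigma_x;\sigma_y\rangle$ is the mean of $G_S(x,y)$ over a random set $S$ that omits $z$ with probability $\langle\sigma_z\rangle^2$. Second,
$$\langle\sigma_x;\sigma_u\sigma_v\rangle=\sum_{A\not\ni v}\pi_u(A)\langle\sigma_v\rangle_{A^c}+(u\leftrightarrow v),\qquad\sum_A\pi_u(A)=\langle\sigma_x;\sigma_u\rangle.\tag{4}$$
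Here $A$ is the double-current cluster of $x$, and $\pi_u(A)$ is $(Z_{A^c}/Z)^2$ times a factor depending only on the couplings inside $A$.

Let $M(h)$ be the averaged magnetisation in a uniform field $h>0$. By GHS it is concave, so it is the continuous derivative of the averaged pressure. It is therefore independent of the boundary condition and continuous in the couplings, and
$$P_\infty\le M(h)\le h\chi.\tag{5}$$

Below, $I$ is $\beta K$ plus a non-random symmetric translation-invariant coupling. The coupling $I'$ is non-random, symmetric and translation invariant, and $|I'|=\sum_xI'_{0x}$.

**Lemma 1.** *With free boundary conditions:*

*(a) Given that the clusters of some specified sites have union $A$, the averaged law of the bonds off $A$ is dominated by the unconditioned one.*

*(b) $G_{I+I'}\le G_I+G_I\,I'\,G_{I+I'}$ as matrices, and likewise for $\bar G$. Hence $1/\chi_{I+I'}\ge1/\chi_I-|I'|$.*

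*(c) $G(x,y)-G_S(x,y)\le\sum_{z\notin S}G(x,z)G(z,y)$. For non-random $S$ this also holds with each factor averaged.*

*(d) $\mathbb E|\mathcal C_0|^n\le C_n\chi^{2n-1}$. If the range and $\chi$ are finite, $\bar G$ decays exponentially, at a rate depending only on them.*

*(e) In a field $0\le h_y\le h$,*
$$\langle\sigma_x\rangle\ge\sum_yG(x,y)h_y-\tfrac13h^3\sum_zG(x,z)\chi(z)^3.$$

*(f) If $M_I(h)\le m$ and $h>|I'|m$, then $M_{I+I'}(h-|I'|m)\le m$.*

*Proof.* Suppose $f$ decreases in the couplings of a set of bonds, while $f'$ increases in them and depends on no others. Harris' inequality gives $E[ff']\le Ef\,Ef'$. Call this (H).

For (a), the probability of $A$ is $Z_{A^c}/Z$ times a factor independent of the couplings in $A^c$. By Griffiths' inequality it decreases in those couplings. The conditional law there is $\phi_{A^c}$, so (H) applies.

For (b)–(d) we use backbones [11]. Put $t_e=\tanh J_e$, and let $\mathcal Z_F$ be the sum of $t^\eta=\prod_{e\in\eta}t_e$ over even subgraphs $\eta$ of $F$. Then $G(x,y)$ is the sum of $t^\eta/\mathcal Z$ over the sets $\eta$ that have odd degree exactly at $x$ and $y$.

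Order the bonds and start at $x$. Test the untested bonds at the current site in order, cross the first that lies in $\eta$, and stop on first reaching $y$. The resulting trail $\gamma$ determines the tested set $\bar\gamma$, and has total weight
$$w(\gamma)=t^\gamma\mathcal Z_{\bar\gamma^c}/\mathcal Z.$$
By Griffiths' inequality, $w(\gamma)$ decreases in every coupling off $\gamma$. The continuations of $\gamma$ from its endpoint $u$ to $z$ have total weight $w(\gamma)G_{\bar\gamma^c}(u,z)\le w(\gamma)G(u,z)$. By (H), the average of this weight is at most $Ew(\gamma)\,\bar G(z-u)$.

For (b), put the $I'$ bonds first in the order. The first $I'$ bond on the trail then leaves a site that is being visited for the first time. Cut there, and use the monotonicity of $w$ for the initial piece. For (c), cut at the first exit from $S$.

For (d), let $|\gamma|$ count the sites of $\gamma$. Cutting at first visits gives
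$$\sum_\gamma Ew(\gamma)|\gamma|^j\le j!\,\chi^{j+1},$$
where $\gamma$ starts at $0$ and ends anywhere. This proves the exponential decay.

Adding independent bonds of probability $t_e$ to $\eta$ produces $\phi(\,\cdot\,|\,x\leftrightarrow y)$, as in [17]. Given $\gamma$, this law is $\phi_{\bar\gamma^c}$ off $\bar\gamma$ and independent on $\bar\gamma\setminus\gamma$. Off $\gamma$ it is therefore dominated by $\phi_{\gamma^c}$. By (H) and (a),
$$\mathbb E|\mathcal C_0|^{n+1}\le\sum_\gamma Ew(\gamma)\;\mathbb E(Y_1+\dots+Y_{|\gamma|})^n,$$
with $Y_i$ independent copies of $|\mathcal C_0|$. By induction the last factor is at most $C\sum_{j=1}^n|\gamma|^j\chi^{2n-j}$. This proves (d), an analogue of the tree-graph bounds of [12].

For (e), the first switching formula and (c) give
$$\langle\sigma_x;\sigma_y\rangle\ge G(x,y)-\sum_zG(x,z)G(z,y)\langle\sigma_z\rangle^2.$$
Insert $\langle\sigma_z\rangle\le h\chi(z)$ and integrate as the field is scaled up from zero.

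For (f), let $M^\Lambda(s,h)$ be the averaged magnetisation at $0$ in a box, with couplings $I+sI'$. Equation (4) and (H) give $\partial_sM^\Lambda\le|I'|M\,\partial_hM^\Lambda$. Take $m'$ slightly above $m$ and follow the line $h-s|I'|m'$. Along it $M^\Lambda$ does not increase while $M\le m'$. By continuity, $M\le m$ on the whole line. Let $m'\downarrow m$. ∎

In particular $\beta_c>0$. It is finite by comparison with the pure tail [13].

Write $Y\prec A$ if $\|Y\|_n\le C_nA$ for every $n$, with norms taken over the disorder. For a stationary field $Y_u\ge0$, Jensen's inequality, Cauchy–Schwarz and mass transport give
$$E\Big(\sum_uG(0,u)Y_u\Big)^n\le E[\chi(0)^{2n-1}]^{1/2}E[\chi(0)Y_0^{2n}]^{1/2}\le\big(\|\chi(0)\|_{4n}\|Y_0\|_{4n}\big)^n.\tag{6}$$

## C. The Truncated Model

Following [10], split $J=J^r+J^{>r}$ with
$$J^{>r}_{xy}=\beta\max(|x-y|,r)^{-d-\alpha}.$$
A subscript $r$ refers to the free measure with couplings $J^r$, and primes denote $d/dr$. The kernel $k_r=\partial_rJ^r$ is constant on $0<|x|<r$ and zero elsewhere. Put
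$$a_r=|J^{>r}|\asymp r^{-\alpha},\qquad b_r=|k_r|=-a_r'\asymp r^{-\alpha-1}.$$
By Lemma 1(b), $1/\chi_r$ is locally Lipschitz in $(\beta,r)$.

Let $\kappa=(d-3\alpha)/10$ and $\zeta=\max(1,\alpha/2)$. Fix $\delta>0$, small in terms of $d$ and $\alpha$; it will tend to zero at the end. Constants $c,C$ may depend on $\delta$, but the constants in exponents written $O(\delta)$ do not. They are uniform for $\beta$ in compact subsets of $(0,\infty)$.

A quantity is *negligible* if it is $O(r^{-n})$ for every $n$. If $\chi_r\le r^{\alpha+\delta}$, then $\chi_r^3r^{-d}\le r^{-6\kappa}$.

**Lemma 2.** *Suppose $\chi_r\le r^{\alpha+\delta}$. Let $\pi_v\le Cr^{-d}$ be probability weights, and $\psi_v=\min(|\mathcal C_v|,n_0)$ with $n_0\le\infty$. Then all moments of*
$$\Big(\sum_v\pi_v\phi_r[\psi_v]-\mathbb E_r\psi_0-2r^{-\kappa}\chi_r\Big)_+$$
*are negligible.*

*Proof.* We use a size-bias argument, in the spirit of [19]. Let $F=\sum_v\pi_v\psi_v$, with mean $\mu\le\chi_r$. By Lemma 1(d), clusters larger than $\chi_r^2r^\kappa$ contribute negligibly to $\mu$. Any smaller cluster contributes at most $T=C\chi_rr^{-4\kappa}$ to $F$.

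Condition on $\mathcal C_v$ in $\mathbb E_r[\psi_v;F\ge t]$ and use Lemma 1(a). This gives
$$t\,\mathbb P_r(F\ge t)\le\mu\,\mathbb P_r(F\ge t-T)+\text{negligible}.$$
For $t\ge\mu+r^{-\kappa}\chi_r$ we have $\mu/t\le(1+r^{-\kappa})^{-1}$. Iterating $cr^{3\kappa}$ times shows that $\mathbb P_r(F\ge\mu+2r^{-\kappa}\chi_r)$ is negligible. Each moment of $F$ is polynomially bounded, so Cauchy–Schwarz and Jensen finish the proof. ∎

Fix $r_0\ge2$, to be chosen in Section D. Call $(\beta,r)$ *regular* if $\chi_s\le s^{\alpha+\delta}$ for all $r_0\le s\le r$.

**Lemma 3.** *If $(\beta,r)$ is regular, then:*

*(i) $0\le\bar G_r'\le\bar G_r*k_r*\bar G_r$, and $b_r\chi_r^2(1-Cr^{-6\kappa})\le\chi_r'\le b_r\chi_r^2$.*

*(ii) $\mathbb E_r|\mathcal C_0|^2\ge c\chi_r^3$ and $\chi_r(0)\prec\chi_r$.*

*(iii) $\sum_{|x|>r^{\zeta+3\delta}}|x|^3\bar G_r(x)$ is negligible.*

*(iv) For a cube $Q$ of side $s\in[r_0,r]$, put $g(u)=\sum_{x\in Q}G_r(x,u)$. Then*
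$$\sum_{u\in Q}g(u)\prec s^{d+\alpha+2\delta},\tag{7}$$
$$\Big(\sum_ug(u)^2\chi_r(u)^2\Big)^{1/2}\prec s^{d-\kappa}\chi_r,\tag{8}$$
$$\sum_{x\in Q}\chi_r(x)-|Q|\chi_r\prec s^{d-\kappa}\chi_r.\tag{9}$$

*(v) $\partial_\beta\chi_r\ge c\chi_r^2$ once $r$ exceeds a constant.*

*Proof.* (i) The upper bounds follow from Lemma 1(b). Sprinkling, mass transport and FKG give
$$\chi_r'\ge\sum_vk_r(v)\,\mathbb E_r\big[|\mathcal C_0||\mathcal C_v|;\,v\notin\mathcal C_0\big]\ge b_r\chi_r^2-Cb_rr^{-d}\,\mathbb E_r|\mathcal C_0|^3.$$
Now use Lemma 1(d). Since $b_s\chi_s\le Cs^{\delta-1}$, we also obtain
$$\int_{r_0}^rb_s\chi_s\,\big(1+O(s^{-\kappa})\big)\,ds=\log\chi_r+O(1).\tag{10}$$

(ii) For $S_r=\mathbb E_r|\mathcal C_0|^2$, the same argument gives
$$S_r'\ge3b_r\chi_rS_r-Cb_rr^{-d}\,\mathbb E_r|\mathcal C_0|^4.$$
Splitting at $|\mathcal C_0|=\chi_r^2r^\kappa$ shows that $\mathbb E_r|\mathcal C_0|^4\le C\chi_r^4r^{2\kappa}S_r$. Thus $(\log S_r)'\ge3b_r\chi_r(1-Cr^{-4\kappa})$, and (10) gives the first claim.

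By (3),
$$\chi_r(0)'\le\sum_uG_r(0,u)\sum_vk_r(u-v)\chi_r(v).$$
By Lemma 2, the inner sum exceeds $b_r\chi_r(1+2r^{-\kappa})$ by a stationary field with negligible moments. Using (6) and Lemma 1(d),
$$(E\chi_r(0)^n)'\le n\,b_r\chi_r(1+2r^{-\kappa})\,E\chi_r(0)^n+\text{negligible}.$$
Integrate with (10).

(iii) We may assume $r$ is large. Let $\lambda=r^{-\zeta-2\delta}$ and, for $s\le r$,
$$D_s=\chi_s^{-2}\sum_x(\cosh\lambda x_1-1)\bar G_s(x).$$
Lemma 1(d) gives $D_{r_0}\le C\lambda^2$. Lemma 1(b), iterated with the weight $e^{\lambda x_1}$, shows that $D_s$ is continuous while finite. As long as $\chi_sD_s\le r^{-\delta}$, part (i) and reflection symmetry give
$$D_s'\le b_s\chi_s\,(r^{-\delta}+Cs^{-6\kappa})\,D_s+4\lambda^2b_ss^2.$$
Hence $D_s\le C\lambda^2r^{(2-\alpha)_+}\log r$, so $\chi_sD_s\le Cr^{-3\delta}\log r$. The condition therefore persists up to $s=r$. Thus $\sum_xe^{\pm\lambda x_i}\bar G_r(x)\le2\chi_r$ for each coordinate $i$, which implies (iii).

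(iv) Let $s_i=\min(2^is,r)$, stopping at $r$. Write $g=\sum_ig_i$, where $g_0$ comes from $G_s$ and $g_i$ from $G_{s_i}-G_{s_{i-1}}$. Then $g_0(u)\le\chi_s(u)$, and Lemma 1(b) gives
$$g_i(u)\le Cs_i^{-d-\alpha}\chi_{s_i}(u)\sum_{x\in Q}\chi_{s_i}(x)\qquad(i\ge1).$$
Summing over $u\in Q$ and using (ii) gives (7).

For (8), bound one factor $g_i(u)$ in this way and the other by $\sum_{x\in Q}G_{s_i}(x,u)$. By (6) and (ii), for all $i\ge0$,
$$\sum_ug_i(u)^2\chi_r(u)^2\prec s^{2d}s_i^{-6\kappa}\chi_r^2.$$
Minkowski's inequality gives (8).

For neighbours $u,v$ the tail ensures $G_r(u,v)\ge c$. By (3) and Griffiths' inequality,
$$\partial G_r(x,y)/\partial J_{uv}\le CG_r(x,u)G_r(u,y)\le CG_r(x,y).$$
Changing $K_{uv}$ therefore changes each $G_r(x,y)$ by a bounded factor. It changes $Y=\sum_{x\in Q}\chi_r(x)$ by at most $Cg(u)\chi_r(u)$. The moment form of the Efron–Stein inequality [16] bounds $\|Y-EY\|_n$ by $C_n$ times the $n$-norm of the root sum of squares of these changes. So (9) follows from (8).

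(v) Take $Q$ of large fixed side $s$. For large $r$, all couplings within $Q$ have $\beta$-derivative at least $c(s)>0$. Mass transport and (3) give
$$\partial_\beta\chi_r\ge c(s)\,E\Big[\Big(\sum_{u\in Q}\chi_r(u)\Big)^2-\sum_zg(z)^2\chi_r(z)^2\Big].$$
The terms $u=v$ may be included because their net contribution is non-positive. By Jensen and (8), the expectation is at least $\frac12|Q|^2\chi_r^2$. ∎

## D. The Infinite Cluster

We first show that a susceptibility slightly above $R^\alpha$ forces order.

**Lemma 4.** *Suppose $\chi_R=R^{\alpha+\delta}$ with $R$ large.*

*(i) Then $P_\infty>0$. This part does not involve $r_0$.*

*(ii) Suppose also that $(\beta,R)$ is regular, and put $L=R^{\zeta+4\delta}$ and $\mu_*=R^{-\alpha/2-2\delta}$. For all $\ell\ge L^{1+\delta}$,*
$$\mathbb P\big(|\mathcal I\cap\Lambda_\ell|<c\mu_*\ell^d\big)\le Ce^{-\ell^c}.\tag{11}$$
*This holds already for the couplings $J^R+\frac12J^{>R}$.*

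*Proof.* The couplings added below sum to at most $\frac12J^{>R}$ if their constants are small.

Let $B$ be any dyadic cube of side at least $L$, with free boundary conditions and couplings $J^R$. Then
$$E\langle\sigma(B)^2\rangle\ge\tfrac12\chi_R|B|.$$
In case (ii) this follows from Lemmas 1(c) and 3(iii). In case (i) we simply take $L\ge R$ large enough.

For any $W\subset B$ and $h>0$,
$$\log\langle e^{h\sigma(W)}\rangle\ge\frac{h^2}2\langle\sigma(W)^2\rangle-\frac{h^4}{12}\,\mathcal U.\tag{12}$$
We may take $\mathcal U=\sum_{x\in B}\phi_R[|\mathcal C_x|^3]$, by Jensen's inequality applied to $\prod_{\mathcal C}\cosh(h|\mathcal C\cap W|)$. We may also take $\mathcal U=\sum_{x\in B}\chi_R(x)^4$, by Lemma 1(e). So $E\,\mathcal U\le U|B|$, with $U=C\chi_R^5$ in case (i) and $U=C\chi_R^4$ in case (ii). Put $h=(\chi_R/U)^{1/2}$.

*Local order.* Tile $B$ by dyadic cubes $Q$ of side in $[R,2R)$. In each, add the interaction $V_Q=a\,\sigma(Q)^2/(2|Q|)$ with $a=cR^{-\alpha}$. Call $Q$ *weak* if now $\langle\sigma(Q)^2\rangle\le(h|Q|/a)^2$, and let $W$ be the union of the weak cubes.

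By convexity and Griffiths' inequality, in the original measure,
$$\log\big\langle e^{\sum_{Q\subset W}V_Q}\big\rangle\le h^2|B|/(2a).$$
On the other hand, $V_Q\ge h\sigma(Q)-h^2|Q|/(2a)$. With (12), this gives
$$E\langle\sigma(W)^2\rangle\le(2/a+h^2U/6)|B|\le\tfrac14\chi_R|B|.$$
Consequently $E\sum_{x\in B\setminus W}\chi_R(x)\ge\frac18\chi_R|B|$. By Lemma 2 and Cauchy–Schwarz, the expected fraction of cubes that are not weak is at least $c$.

Put $\theta=h/(a\log R)$. Then $\theta\ge R^{-\alpha-3\delta}$, and in case (ii) $\theta\ge\mu_*$.

Let $Q$ be a cube that is not weak, and put $\Sigma=\sum_{\mathcal C}|\mathcal C\cap Q|^2$. By (3), $\phi[\Sigma^2]\le\langle\sigma(Q)^4\rangle\le3\phi[\Sigma]^2$. So $\Sigma\ge\frac12(h|Q|/a)^2$ with probability at least $1/12$. In that event, grouping sizes dyadically yields $n$ clusters with at least $z$ sites each in $Q$, where $nz^2\ge c\Sigma/\log R$.

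Sprinkle inside $Q$ with probability $cR^{-d-\alpha}$. Since $nz^2R^{-d-\alpha}\ge R^\kappa$, a union bound over cuts shows that these clusters all merge with probability tending to one. The merged cluster has at least $nz\ge\theta|Q|$ sites in $Q$. Thus, with probability at least $c$, a fraction $c$ of the cubes contain such a cluster.

*Larger scales.* We proceed as Dyson did [13]. At each larger dyadic scale $s$ up to the side of $B$, sprinkle with probability $cs^{-d-\alpha}$ inside the dyadic cubes of side $s$. In such a cube, take the largest cluster of each of the $2^d$ subcubes, counting only the sites in that subcube. One of size $z$ fails to join the biggest with probability at most $\exp(-cz^2s^{-d-\alpha})$. The expected number of sites lost per cube is therefore at most $Cs^{(d+\alpha)/2}$.

Over all scales the expected loss is at most $C|B|R^{(\alpha-d)/2}=o(\theta|B|)$. So with probability at least $c$, the cube $B$ contains a cluster of $c\theta|B|$ sites.

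For $\ell\ge L^{1+\delta}$, fill $\Lambda_\ell$ with such cubes of side about $\ell^{1/(1+\delta)}$. With free boundary conditions they are independent, so a fraction $c$ of them succeed, except with probability $Ce^{-\ell^c}$. One more sprinkling joins any two of the resulting clusters, with failure probability at most $\exp(-\ell^{\,d-3\alpha-O(\delta)})$. A last sprinkling joins the largest cluster of $\Lambda_{2^i\ell}$ to that of $\Lambda_{2^{i+1}\ell}$ for every $i\ge0$. A union bound proves (11) with $\theta$ in place of $\mu_*$, which gives both parts. ∎

**The critical point.** If $a_r\chi_r<1$, then $\chi<\infty$ by Lemma 1(b), and $P_\infty=0$ by (5). The condition is open in $\beta$, so $a_r\chi_r(\beta_c)\ge1$.

Next, $\chi_r(\beta_c)\le r^{\alpha+\delta/2}$ for all large $r$. Otherwise we could lower $\beta$ until equality holds, and Lemma 4(i) with $\delta/2$ would give order below $\beta_c$. Choose $r_0$ so that this bound holds for $r\ge r_0$. Then every $(\beta_c,r)$ is regular. Integrating Lemma 3(i) from $r$ to infinity gives
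$$0\le a_r-1/\chi_r(\beta_c)\le Cr^{-\alpha-6\kappa}.\tag{13}$$

Now let $\beta=\beta_c+\epsilon$, and let $R$ be the first $r\ge r_0$ with $\chi_r(\beta)=r^{\alpha+\delta}$. By continuity $R\to\infty$ as $\epsilon\downarrow0$. For large $r\le R$, Lemmas 1(b) and 3(v) give
$$c\epsilon\le1/\chi_r(\beta_c)-1/\chi_r(\beta)\le C\epsilon.\tag{14}$$
Together with (13), this shows that
$$R\asymp\epsilon^{-1/\alpha},\qquad a_r\chi_r(\beta)\to1\quad\text{when }1\ll r\ll R.\tag{15}$$
From (11) we already have $P_\infty\ge\epsilon^{1/2+O(\delta)}$.

**Small cubes.** We need the density in (11) on scales far below $R$. The next lemma trades couplings for a field.

**Lemma 5.** *On a finite graph with a ghost, let $I$ and $k$ be any non-negative couplings and $h$ a non-negative field. Let $\mathcal G$ be the event that $\sum_{v\in\mathcal I}k_{uv}\ge h_u$ for all $u$. For every non-negative increasing function $F$ of $\mathcal I$,*
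$$\phi_{I+k}[F]\ge\phi_I(\mathcal G)\;\phi_{I+h}[F].$$

*Proof.* Let $\omega$ be the configuration of the $I$ bonds, and read $\mathcal G$ as an event for $\omega$. Under $\phi_{I+k}$ the law of $\omega$ is proportional to $\phi_I(\omega)\Psi_k(\omega)$. Here $\Psi_k(\omega)$ is the mean of $\exp\sum k_{uv}\sigma_u\sigma_v$ over independent signs for the clusters, with the ghost cluster positive. Define $\Psi_h$ in the same way.

Joining the clusters of $x$ and $y$ multiplies $\Psi_k$ by $1+\langle\sigma_x\sigma_y\rangle_{\omega,k}$. This expectation is for the Ising model whose sites are the clusters of $\omega$. On $\mathcal G$, that model has fields at least $h$. By Griffiths' inequality, $1_{\mathcal G}\Psi_k/\Psi_h$ is increasing.

By FKG, the law of $\omega$ under $\phi_{I+k}(\cdot\,|\mathcal G)$ dominates its law under $\phi_{I+h}$. For $\omega\in\mathcal G$, the same comparison of fields gives $\phi_{I+k}[F|\omega]\ge\phi_{I+h}[F|\omega]$, and the right side increases in $\omega$. Finally, $\phi_{I+k}(\mathcal G)\ge\phi_I(\mathcal G)$. ∎

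**Lemma 6.** *For a cube $Q$ of side $s\in[R^{1/2},R]$, the probability that $|\mathcal I\cap Q|<\frac12\mu_*|Q|$ is negligible.*

*Proof.* Consider first the couplings $J^R$, with field $h=\mu/\chi_R$ on a region containing all sites within distance $L$ of $Q$. Suppose that
$$\mu\le\mu_*,\qquad\mu^2s^{d-\alpha-2\delta}\ge R^\delta.\tag{16}$$
Apply Lemma 1(e) and sum over $x\in Q$. The linear term is controlled by (9) and Lemma 3(iii). By (6), the cubic term is $\prec\mu^3\chi_R|Q|\le R^{-3\delta}\mu|Q|$. So $\langle\sigma(Q)\rangle\ge\frac34\mu|Q|$, except with negligible probability.

Jensen's inequality and the Ding–Song–Sun inequality give, for $t>0$,
$$\phi\big[e^{-t|\mathcal I\cap Q|}\big]\le\langle e^{-t\sigma(Q)}\rangle\le\exp\Big(-t\langle\sigma(Q)\rangle+\frac{t^2}2\sum_{u\in Q}g(u)\Big).$$
By (7) and (16), it follows that
$$|\mathcal I\cap Q|\ge\tfrac12\mu|Q|\quad\text{except with negligible probability.}\tag{17}$$

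It remains to generate the field. Divide the unused half of $J^{>R}$ into a fixed number, of order $1/\delta$, of equal parts $k$. Let $\ell=L^{1+\delta}$. By (11) and Lemma 5, the first part can be traded for a field $c\mu_*\ell^{-\alpha}$ on $\Lambda_\ell$, at a negligible cost in probability. This field corresponds to
$$\mu_0=R^{\alpha/2-\alpha\zeta+O(\delta)},$$
which we lower to $\mu_*$ if it is larger. Since $2\alpha\zeta\le3\alpha<d$, condition (16) holds for $\mu_0$ with $s=R$. Only this step and the last lower bound of Section E use $\alpha<3$.

Suppose we have the field $\mu_i/\chi_R$ on $\Lambda_{\ell-2iL}$. Apply (17) to cubes of side $R$, and then Lemma 5. The next part $k$ is traded for a field $c\mu_iR^{-\alpha}$ on $\Lambda_{\ell-2(i+1)L}$. So we may take $\mu_{i+1}=\min(cR^\delta\mu_i,\mu_*)$.

After $O(1/\delta)$ rounds $\mu_i=\mu_*$, and the field still covers $\Lambda_{\ell/2}$. Condition (16) holds for $\mu_*$ whenever $s\ge R^{1/2}$, because $d>3\alpha$. A final use of (17) proves the lemma. ∎

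## E. The Finite Clusters

**Upper bounds.** Set
$$r=R^{1/2+4\delta/\alpha},\qquad n_0=r^{2\alpha}R^{-\delta},\qquad h=c\mu_*r^{-\alpha}.$$
Then $hn_0=cR^\delta$. By (15), $a_r\chi_r\to1$ and $n_0=o(\chi_r^2)$.

Let $\mathcal A$ be the cluster of $0$ formed by the $J^r$ bonds of the full configuration. By Lemma 6, except with negligible probability, every $u$ within distance $rn_0$ of $0$ satisfies $\sum_{v\in\mathcal I}J^{>r}_{uv}\ge h$.

Condition on all bonds other than the $J^{>r}$ bonds touching $\mathcal A$. This determines the set $\mathcal I'$ of sites joined to infinity off $\mathcal A$. If $0\in\mathcal S$, then $\mathcal I'=\mathcal I$ and all bonds from $\mathcal A$ to $\mathcal I'$ are closed. Each is closed with conditional probability at most $1-\tanh J^{>r}_{uv}\le e^{-J^{>r}_{uv}}$. Hence
$$\mathbb P(0\in\mathcal S,\ |\mathcal A|\ge n_0)\le e^{-hn_0}+\text{negligible}.$$

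Given $\mathcal S$, the $J^r$ bonds in $\mathcal S$ dominate the free measure $\phi_{\mathcal S,r}$, which is in turn dominated by $\phi_r$. With Lemma 1(d) and Cauchy–Schwarz we get
$$\sum_yG_{\mathcal S,r}(v,y)\le\phi_r[\min(|\mathcal C_v|,n_0)]+e_v,\qquad\mathbb E\,e_v\text{ negligible}.\tag{18}$$

Under the size-biased version of $\mathbb P_r$, the size $|\mathcal C_0|$ has mean at least $c\chi_r^2$ and second moment at most $C\chi_r^4$. This follows from Lemmas 3(ii) and 1(d). So it exceeds $2n_0$ with probability at least $c$, and
$$\mathbb E_r\min(|\mathcal C_0|,n_0)\le(1-c)\chi_r.\tag{19}$$

Let $\Pi=J^{>r}G_{\mathcal S,r}$. Call $u$ *good* if
$$\sum_y\Pi(u,y)\le1-c/2,\qquad\sum_y\Pi(u,y)|y-u|^p\le r^{p(\zeta+4\delta)},$$
with $c$ as in (19). The first condition fails with negligible probability, by (18), (19) and Lemma 2. So does the second, by Lemma 3(ii), (iii) and the bound $\sum_vJ^{>r}_{0v}|v|^p\le Cr^{p-\alpha}$.

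Let $\mathcal S'$ be the set of good sites of $\mathcal S$. Iterating Lemma 1(b) gives $G_{\mathcal S'}\le G_{\mathcal S',r}\sum_n(\Pi|_{\mathcal S'})^n$. The series converges geometrically, so
$$\sum_x\mathbb E\,G_{\mathcal S'}(0,x)\le Cr^\alpha,\qquad\sum_x|x|^p\,\mathbb E\,G_{\mathcal S'}(0,x)\le Cr^{\alpha+p(\zeta+4\delta)}.\tag{20}$$
The probability that $\mathcal C_0$ is a given set decreases in the couplings outside that set. Therefore
$$\tau^f(x)\le\mathbb E\,G_{\mathcal S'}(0,x)+\mathbb P(x\in\mathcal C_0,\ \mathcal C_0\text{ is finite and contains a bad site}).\tag{21}$$

To dispose of the last term we need a crude tail bound:
$$\mathbb P(n\le|\mathcal C_0|<2n)\le Ce^{-n^c}\qquad(n\ge L^{16d}).\tag{22}$$
Its proof adapts the fluctuation argument of [14]. Let $p_{uv}=1-e^{-2J_{uv}}$ and $H=\sum_{u\in\mathcal C_0,\,v\in\mathcal I}p_{uv}$. Apply (11) with $\ell=n^{1/(8d)}$, together with mass transport. On the event in (22), every site of $\mathcal C_0$ has a site of $\mathcal I$ within distance $C\ell$, except with probability $Cne^{-\ell^c}$. Then $H\ge cn\ell^{-d-\alpha}\ge n^{3/4}$.

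Give $\mathcal I$ the sign $+$ and the finite clusters independent signs. Given the spins, bonds between equal spins are open independently with probabilities $p_{uv}$. Define
$$Y^\pm=\sum_{\{u,v\}\subset\mathcal C_0}(p_{uv}-\omega_{uv})+\sum_{u\in\mathcal C_0,\ v\notin\mathcal C_0}p_{uv}1(\sigma_v=\pm).$$
Explore $\mathcal C_0$ one site at a time. Then $Y^{\sigma_0}$ is the final value of a martingale. Each increment is a centred sum of independent Bernoulli variables of bounded total mean. Hence
$$\mathbb P\big(|\mathcal C_0|<2n,\ |Y^{\sigma_0}|\ge\tfrac12n^{3/4}\big)\le2e^{-c\sqrt n}.$$
Neither $Y^+$ nor $Y^-$ depends on the sign of $\mathcal C_0$, so each obeys twice this bound. But given $\omega$, the difference $Y^+-Y^-$ is symmetric about $H$. Thus $\mathbb P(|\mathcal C_0|<2n,\ H\ge n^{3/4})\le Ce^{-c\sqrt n}$, which proves (22).

Let $\mathcal B_n$ be the event that $n\le|\mathcal C_0|<2n$ and $\mathcal C_0$ contains a bad site. Mass transport gives $\mathbb P(\mathcal B_n)\le2n\,\mathbb P(0\text{ is bad})$. Fix $q\in(p,\alpha)$. On $\mathcal B_n$ the diameter of $\mathcal C_0$ is at most $2n$ times its longest bond, so mass transport also gives
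$$\mathbb E[(\operatorname{diam}\mathcal C_0)^q;\ \mathcal B_n]\le Cn^{q+1}.$$
By Hölder's inequality,
$$\mathbb E\Big[\sum_{x\in\mathcal C_0}(1+|x|^p);\ \mathcal B_n\Big]\le Cn^C\,\mathbb P(\mathcal B_n)^{1-p/q}.$$
Sum over dyadic $n$, using (22) for $n\ge L^{16d}$. The total is negligible. Since $r^\alpha=\epsilon^{-1/2+O(\delta)}$, equations (20) and (21) give
$$X\le\epsilon^{-1/2-O(\delta)},\qquad\sum_x|x|^p\tau^f(x)\le\epsilon^{-1/2-p\zeta/(2\alpha)-O(\delta)}.\tag{23}$$

**Lower bounds.** From here on, truncated quantities are taken at $\beta_c$, so $\chi_r\asymp r^\alpha$. We first show that
$$P_\infty\le C\epsilon^{1/2}.\tag{24}$$

Let $\Gamma_r$ be the inverse function of $M_r$, and put $N_r(m)=\Gamma_r(m)/m-1/\chi_r$. Lemma 1(f) and (13) give
$$N_{2r}(m)\ge N_r(m)-Cr^{-\alpha-6\kappa}.\tag{25}$$

By the Lee–Yang theorem, $M_r(h)/h$ is a limit of positive mixtures of the functions $(y^2+h^2)^{-1}$. So $h/M_r(h)$ is increasing and concave in $h^2$. It tends to $1/\chi_r$ as $h\to0$, by Lemma 1(e). Thus $N_r$ increases from $0$ to $\infty$, and $N_r/\Gamma_r^2$ is non-increasing.

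Define $m_r$ by $\chi_rN_r(m_r)=r^{-\kappa}$, and put $u_r=N_r(m_r)/m_r^2$. The monotonicity of $N_r/\Gamma_r^2$ gives
$$N_r(m)\ge(1+r^{-\kappa})^{-2}u_rm^2\qquad(m\le m_r).$$
By (25), $m_{2r}\le m_r$ for large $r$. Using (25) again at $m=m_{2r}$ gives $u_{2r}\ge(1-Cr^{-\kappa})u_r$. Hence $u_r\ge c$ along large dyadic $r$, and $m_r^2\le Cr^{-\alpha-\kappa}$.

By (13), $\Gamma_r(m_r)/m_r\ge a_r+cr^{-\alpha-\kappa}$. The full couplings at $\beta_c+\epsilon$ are at most $J^r+I'$, for a non-random $I'$ with $|I'|\le a_r+C\epsilon$. Choose a dyadic $r$ with $r^{-\alpha-\kappa}$ of the order of a large multiple of $\epsilon$. Lemma 1(f) and (5) give $P_\infty\le m_r$, which proves (24).

Now take $r^\alpha=\epsilon^{-1/2+\delta}$. Apply Lemma 1(c) with $S=\mathcal S$. Mass transport, Hölder's inequality, Lemma 3(ii) and (24) give
$$\sum_x\big(\bar G_r(x)-\tau^f(x)\big)_+\le\mathbb E[\chi_r(0)^2;\,0\in\mathcal I]\le C\chi_r^2P_\infty^{1-\delta}=o(\chi_r).\tag{26}$$
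So $X\ge\epsilon^{-1/2+O(\delta)}$. It remains to show that a fixed fraction of the mass of $\bar G_r$ lies at $|x|\ge r^{\zeta-O(\delta)}$.

For $\alpha\le2$, take $s=r^{1-3\delta/\alpha}$ in (7). This gives $\sum_{|x|\le s/4}\bar G_r(x)\le Cs^{\alpha+2\delta}=o(\chi_r)$, as required.

For $2<\alpha<3$, put $f_j(r)=\chi_r^{-2}\sum_xx_1^j\bar G_r(x)$. Lemma 3(i) and symmetry give
$$f_2'\le Cr^{-1-6\kappa}f_2+Cr^{1-\alpha},\qquad f_4'\le Cr^{-1-6\kappa}f_4+Cb_r(\chi_rf_2+r^2)^2.$$
So $f_2$ is bounded. The deficit $\Delta=\bar G_r*k_r*\bar G_r-\bar G_r'$ lies between $0$ and $\bar G_r*k_r*\bar G_r$, and has total mass at most $Cr^{-6\kappa}b_r\chi_r^2$. By Cauchy–Schwarz,
$$f_2'\ge\sum_xx_1^2k_r(x)-\chi_r^{-2}\sum_xx_1^2\Delta(x)\ge cr^{1-\alpha}-Cr^{-3\kappa}b_r(\chi_rf_4+r^4)^{1/2}.$$

Suppose $f_2=O(r^{-t})$ for some $t\in[0,\alpha-2]$. Then $f_4=O(r^{\alpha-2t})$, and
$$f_2'\ge cr^{1-\alpha}-Cr^{-1-3\kappa-t}.$$
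The case $t=0$ shows that $f_2$ converges. If its limit were zero, integration from $r$ to infinity would give
$$0\le f_2(r)\le Cr^{-3\kappa-t}-cr^{2-\alpha}.$$
We could then raise $t$ in steps of $3\kappa$ up to $\alpha-2$, where this inequality is impossible. Hence $f_2\ge c$ and $f_4\le C\chi_r$.

Under the probability $\bar G_r/\chi_r$, the variable $x_1^2$ thus has mean at least $c\chi_r$ and second moment at most $C\chi_r^2$. It exceeds $c\chi_r\asymp r^{2\zeta}$ with probability bounded below, as required.

In both cases (26) gives
$$\sum_x|x|^p\tau^f(x)\ge\epsilon^{-1/2-p\zeta/(2\alpha)+O(\delta)}.$$
Combine these lower bounds with (11), (23) and (24), and let $\delta\downarrow0$. Since $\zeta/(2\alpha)=1/(2\min(\alpha,2))$, this proves (2).

**Tuning the disorder.** Couple the environments monotonically in $\rho$. Apart from monotonicity, the control parameter entered in only two ways. One was the domination of an increase $\epsilon$ by non-random couplings of total mass $C\epsilon$. The other was Lemma 3(v).

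For a spin product $\sigma_A$ and a bond $e=uv$, we have $\partial_e^2\langle\sigma_A\rangle=-2\langle\sigma_u\sigma_v\rangle\,\partial_e\langle\sigma_A\rangle$. So $\partial_e\langle\sigma_A\rangle$ changes by a bounded factor when $K_e$ is changed. Russo's formula then gives
$$\partial_\rho E\langle\sigma_A\rangle\asymp\sum_{e\text{ nearest-neighbour}}E\,\partial_e\langle\sigma_A\rangle.$$
For averaged correlations, raising $\rho$ by $\epsilon$ is thus dominated by adding $C\epsilon$ to all nearest-neighbour couplings. This settles the first point.

For the second, we bound the derivatives in the couplings within the fixed cube $Q$ by nearest-neighbour derivatives. With duplicate spins $\sigma'=\tau\sigma$,
$$\langle\sigma_A;\sigma_u\sigma_w\rangle=\sum_\tau P(\tau)(1-\tau_u\tau_w)\langle\sigma_A\sigma_u\sigma_w\rangle_\tau,$$
where $\langle\cdot\rangle_\tau$ has couplings $J_{xy}(1+\tau_x\tau_y)$. If $\tau_u\ne\tau_w$, then for any third site $v$ exactly one of the bonds $uv$ and $vw$ has its coupling doubled. Griffiths' inequality gives
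$$\langle\sigma_A;\sigma_u\sigma_w\rangle\le\coth(2J_{vw})\langle\sigma_A;\sigma_u\sigma_v\rangle+\coth(2J_{uv})\langle\sigma_A;\sigma_v\sigma_w\rangle.$$
Iterating along lattice paths in $Q$ yields Lemma 3(v) for $\partial_\rho$. In choosing $r_0$, lower $\rho$ slightly before lowering $\beta$. The rest of the proof is unchanged, and the Theorem follows. ∎

## F. Conclusions/Speculations

The value $\tilde\gamma'=1/2$ is not an artefact of trees. It holds on finite-dimensional lattices, at any bounded strength of disorder. The two sides of the transition differ as they do in [1]: for $\beta<\beta_c$, Lemmas 1(b) and 3(v) give $X\asymp|\beta-\beta_c|^{-1}$.

The inequality $\tilde\nu'<2/d$ holds exactly when $\min(\alpha,2)>d/4$. The Theorem therefore violates the Harris bound in every dimension $d\le7$, for $d/4<\alpha<d/3$. In three dimensions this covers tails with $3/4<\alpha<1$. For $d=7$ and $2<\alpha<7/3$ the couplings have a finite second moment, and the second-moment length has exponent $1/4<2/7$.

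There is no conflict with [4]. Since the transition may be driven by the bond concentration, that theorem applies to every finite-size scaling length of these models. It follows that no such length is equivalent to $\xi_p$, which is the conclusion anticipated in [1].

The result has limits. The tail may be arbitrarily weak compared with the disorder, but the proof needs it, so the purely nearest-neighbour disordered model is not covered. Nor have we removed the $o(1)$ terms in (2).

We expect that the restriction $\alpha<3$ is only technical. For $d/3<\alpha<\min(2,d/2)$, scaling suggests $\tilde\nu'=1/(d-\alpha)$, which would again lie below $2/d$. Neither of these two statements is proved here.
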